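# The Cheskidov–Shvydkoy regularity criterion by induction on scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov and Shvydkoy proved that a solution of the 3D Navier–Stokes or Euler equations stays regular if its modes below the dissipation wavenumber satisfy a Beale–Kato–Majda condition. We give a short, self-contained proof for all viscosities $\nu\ge0$. The $L^2$ energy above frequency $2^n$ obeys a linear differential inequality driven by the energy above frequency $2^{n-2}$, and the theorem follows by induction on $n$. The proof uses no paraproducts, no logarithmic Sobolev inequality and no local existence theory, and it never differentiates the equation.

## 1. The theorem

Consider, on $\mathbb R^3$ and with $\nu\ge 0$,
$$
\partial_tu+u\cdot\nabla u+\nabla P=\nu\Delta u,\qquad \nabla\cdot u=0, \tag{1}
$$
and let $\omega=\nabla\times u$. We use the definitions of [CS]. A *weak solution* on $[0,T]$ is a divergence-free $u\in C_{\rm w}([0,T];L^2)$ that satisfies (1) against smooth, compactly supported, divergence-free test fields. It is *regular* on an interval if $\|u(t)\|_{H^3}$ is finite and continuous there.

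Fix a nonnegative radial $\chi\in C_0^\infty(\{|\xi|<1\})$ with $\chi=1$ for $|\xi|\le 1/2$. For $n\ge-1$, let $S_n$ be the Fourier multiplier with symbol $\chi(2^{-n-1}\xi)$. This symbol is $1$ for $|\xi|\le 2^n$ and $0$ for $|\xi|\ge 2^{n+1}$, so $S_mS_n=S_m$ when $m<n$. Write
$$
v_{\le n}=S_nv,\qquad v_{>n}=v-S_nv,\qquad v_{-1}=S_{-1}v,\qquad v_p=(S_p-S_{p-1})v\quad(p\ge0),
$$
and $\|v\|_{B^0_{\infty,\infty}}=\sup_{p\ge-1}\|v_p\|_\infty$. The *dissipation wavenumber* is $2^{Q(t)}$, where
$$
Q(t)=\min\{q\ge0:\ \|u_p(t)\|_\infty<c_0\nu2^p\ \text{ for all }p>q\}.
$$
If there is no such $q$, as happens when $\nu=0$, we set $Q(t)=\infty$ and $v_{\le\infty}=v$. A constant is called *absolute* if it depends only on $\chi$.

**Theorem** ([CS, Theorems 1.1 and 3.1]). *Let $c_0>0$ be a sufficiently small absolute constant. Let $\nu\ge0$, and let $u$ be a weak solution of (1) on $[0,T]$ that is regular on $(0,T)$. If*
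$$
f(t):=\|\omega_{\le Q(t)}(t)\|_{B^0_{\infty,\infty}}\quad\text{belongs to }L^1(0,T),
$$
*then $u(t)\to u(T)$ in $H^3$ as $t\uparrow T$. In particular, $u$ is regular on $(0,T]$, and it is regular on $[0,T]$ if it was regular on $[0,T)$.*

## 2. Previous work and what is new

**Known results and proofs.** For $\nu=0$ the theorem is the Besov form, due to Kozono, Ogawa and Taniuchi [KOT], of the Beale–Kato–Majda criterion [BKM]. Planchon [P] refined that case. I know of two proofs that involve the dissipation wavenumber.

- Cheskidov and Shvydkoy [CS] differentiate (1) three times and split the resulting trilinear terms at $Q(t)$. They estimate the low, mixed and high parts by separate paraproduct decompositions. They then apply a logarithmic Sobolev inequality and a logarithmic Grönwall inequality, and reach time $T$ by local existence and uniqueness.
- Cheskidov and Dai [CD] treat $\nu>0$ under the weaker hypothesis that $\limsup_{p\to\infty}\int_{T/2}^T1_{p\le Q(t)}\|\omega_p\|_\infty\,dt$ is small. They prove an $H^s$ estimate using Bony's decomposition and commutator estimates, again splitting the terms at $Q(t)$. The survey [DL] follows this route.

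**What is new.** The contribution is the proof. It replaces the steps above by a single inequality at the level of $L^2$:
$$
\frac{d}{dt}\|u_{>n}\|_2^2+2\nu4^n\|u_{>n}\|_2^2\le A\Big(\sum_{p\le n}\|\nabla u_p\|_\infty\Big)\|u_{>n-2}\|_2^2 .
$$
Proving it takes estimates of three integrals and no summation over frequency interactions. The nonlinearity is never split at $Q(t)$, which is used only to bound the scalar coefficient in parentheses. The system of inequalities is triangular, so induction compares it with an explicit supersolution. The only harmonic analysis needed is Bernstein's inequalities and Plancherel's theorem. Section 4 shows that the same argument gives the refinements in [P] and [CD] for $H^3$ solutions of (1).

**Sources of the ideas.** Estimating the energy flux through one scale by velocity increments comes from work on Onsager's conjecture [CET, DR, CCFS]. Letting a regularity exponent decrease in time is the idea of the losing estimates of Bahouri and Chemin [BC]; see also [BCD, Chapter 3].

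Recursions for high-frequency energies were used for other viscous problems by Barbato, Morandin and Romito [BMR] and by Luo [L]. Luo's argument is the closest to ours. His flux bound contains the energies of all lower shells, and his induction gives energy decay $2^{-\alpha n}$ with $\alpha<2$, after which a viscous bootstrap is needed. Our bound contains only $\|u_{>n-2}\|_2^2$. This allows $\alpha>5$, which bounds $\nabla u$ directly, even when $\nu=0$. A related estimate with sharp cutoffs, which involves the low-mode velocity itself as well as its gradient, appears in the preprint [R]. No result of these papers is used below.

## 3. Proof

We write $\lesssim$ for inequality up to an absolute constant that does not depend on $c_0$. The operators $S_n$ are bounded on $L^2$ and on $L^\infty$, uniformly in $n$. Bernstein's inequalities [BCD, Lemmas 2.1 and 2.2] give
$$
\begin{aligned}
\|\nabla u_p\|_\infty&\lesssim 2^p\|u_p\|_\infty\lesssim 2^{5p/2}\|u_p\|_2 &&(p\ge-1),\\
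\|\nabla u_p\|_\infty&\lesssim\|\omega_p\|_\infty &&(p\ge0).
\end{aligned}\tag{2}
$$
The second line uses $u_p=(-\Delta)^{-1}\nabla\times\omega_p$. Plancherel's theorem gives, for $N\ge0$,
$$
\sum_{n\ge0}2^{6n}\|v_{>n}\|_2^2\lesssim\|v\|_{H^3}^2,\qquad
\|v_{>N}\|_{H^3}^2\lesssim\sum_{n\ge N}2^{6n}\|v_{>n}\|_2^2. \tag{3}
$$

Let $u$ be a weak solution on $[0,T]$ that is regular on $(0,T)$. By weak continuity, $\|u(t)\|_2$ is bounded on $[0,T]$. With $\mathbb P$ the Leray projection, the equation reads $\partial_tu=\nu\Delta u-\mathbb P(u\cdot\nabla u)$. Hence $t\mapsto u(t)\in L^2$ is Lipschitz on every interval where $\|u\|_{H^3}$ is bounded. Time derivatives below are taken almost everywhere. Put
$$
e_n(t)=\|u_{>n}(t)\|_2^2,\qquad G_n(t)=\sum_{p=-1}^n\|\nabla u_p(t)\|_\infty .
$$

**Lemma.** *There is an absolute constant $A$ such that, on $(0,T)$ and for all $n\ge2$,*
$$
e_n'+2\nu4^ne_n\le A\,G_n\,e_{n-2}. \tag{4}
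$$

*Proof.* Let $B(a,b,c)=\int(a\cdot\nabla b)\cdot c\,dx$, and pair the equation with the divergence-free field $w=(I-S_n)^2u$. Since $\|\nabla u_{>n}\|_2^2\ge4^ne_n$, we get
$$
\tfrac12e_n'+\nu4^ne_n\le|B(u,u,w)|.
$$
Write $u=\ell+h$, where $\ell=u_{\le n-2}$ and $h=u_{>n-2}$. Then $\|\nabla\ell\|_\infty\le G_n$ and $\|h\|_2^2=e_{n-2}$. Since $S_n\ell=\ell$, we have $w=h-Rh$ with $R=(2I-S_n)S_n$.

The Fourier transform of $\ell\cdot\nabla\ell$ is supported in $|\xi|\le2^n$, where $\hat w=0$. Thus $B(\ell,\ell,w)=0$. Incompressibility gives $B(u,h,h)=0$ and $-B(u,h,Rh)=B(u,Rh,h)$. Therefore
$$
B(u,u,w)=B(u,\ell,w)+B(u,h,w)=B(h,\ell,w)+B(h,Rh,h)+B(\ell,Rh,h).
$$
We show that each of the last three terms is $\lesssim G_n\|h\|_2^2$ in absolute value.

The first is at most $\|\nabla\ell\|_\infty\|h\|_2\|w\|_2$, and $\|w\|_2\lesssim\|h\|_2$.

The second is at most $\|\nabla Rh\|_\infty\|h\|_2^2$. Since $Rh=(2I-S_n)(u_{n-1}+u_n)$, we have $\|\nabla Rh\|_\infty\lesssim G_n$.

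For the third, note that $R$ is convolution with $k_n(x)=2^{3n}k(2^nx)$, where $k$ is a fixed real, even Schwartz function. As $\nabla k_n$ is odd, exchanging $x$ and $y$ gives
$$
\begin{aligned}
B(\ell,Rh,h)&=\iint\big[\ell(x)\cdot\nabla k_n(x-y)\big]\,h(x)\cdot h(y)\,dx\,dy\\
&=\frac12\iint\big[(\ell(x)-\ell(y))\cdot\nabla k_n(x-y)\big]\,h(x)\cdot h(y)\,dx\,dy .
\end{aligned}
$$
By the mean value theorem and Young's inequality, this is at most $\frac12\|\nabla\ell\|_\infty\|h\|_2^2\int|z|\,|\nabla k_n(z)|\,dz$ in absolute value. The last integral does not depend on $n$. ∎

### Proof of the Theorem

**Step 1. The coefficient.** For $0\le p\le Q$ we have $\|\omega_p\|_\infty\le2f$. Indeed, with $g=\omega_{\le Q}$, we have $\omega_p=g_p$ for $p<Q$, and $\omega_Q=g_Q+g_{Q+1}$ if $Q$ is finite. For $p>Q$, the definition of $Q$ and (2) give $\|\nabla u_p\|_\infty\lesssim c_0\nu4^p$. Using (2) for $p\le Q$ and summing, we obtain
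$$
G_n\lesssim\|u\|_2+nf+c_0\nu4^n\qquad(n\ge2).
$$
So if $c_0$ is a small enough absolute constant and $K$ is a large enough one, then
$$
AG_n\le2^{-12}\,(nF+2\nu4^n),\qquad F:=K(\|u\|_2+f)\in L^1(0,T). \tag{5}
$$

**Step 2. Induction on scales.** Choose $t_0\in(0,T)$ with $\int_{t_0}^TF\,dt\le\frac12\log2$, and set
$$
b_n(t)=M\,2^{-6n}\exp\Big(n\int_{t_0}^tF\,ds\Big).
$$
Take $M$ so large that $e_n(t_0)\le b_n(t_0)$ for all $n\ge0$, and that $e_n\le b_n$ on $[t_0,T)$ for $n=0,1$. This is possible by (3) and the bound on $\|u\|_2$.

We claim that $e_n\le b_n$ on $[t_0,T)$ for all $n\ge0$. Let $n\ge2$ and suppose that $e_{n-2}\le b_{n-2}$. Since $b_{n-2}\le2^{12}b_n$, inequalities (4) and (5) give
$$
e_n'+2\nu4^ne_n\le(nF+2\nu4^n)\,b_n=b_n'+2\nu4^nb_n .
$$
Thus $\exp(2\nu4^nt)\,(e_n-b_n)$ is nonincreasing. It is nonpositive at $t_0$, which proves the claim.

By the choice of $t_0$, it follows that $e_n\le M2^{-11n/2}$ on $[t_0,T)$. Since $u_p=u_{>p-1}-u_{>p}$, (2) gives
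$$
\|\nabla u_p\|_\infty\lesssim 2^{5p/2}M^{1/2}2^{-11p/4}=M^{1/2}2^{-p/4}\qquad(p\ge1).
$$
For $p=-1,0$ we have $\|\nabla u_p\|_\infty\lesssim\|u\|_2$. Hence there is $L<\infty$ such that $AG_n(t)\le L$ for all $n$ and all $t\in[t_0,T)$.

**Step 3. Convergence in $H^3$.** Now (4) gives $e_n'\le Le_{n-2}$. Choose $t_1\in[t_0,T)$ with $L(T-t_1)\le2^{-13}$, and put $m_n=2^{6n}\sup_{[t_1,T)}e_n<\infty$. Integrating from $t_1$ gives
$$
m_n\le2^{6n}e_n(t_1)+\tfrac12m_{n-2}\qquad(n\ge2).
$$
Sum over $2\le n\le N$, absorb the last terms on the left, and let $N\to\infty$. By (3),
$$
\sum_{n\ge0}m_n\lesssim m_0+m_1+\|u(t_1)\|_{H^3}^2<\infty .
$$
By (3) again, $u$ is bounded in $H^3$ on $[t_1,T)$, and $u_{\le N}\to u$ in $H^3$ uniformly on that interval. The bound makes $u$ Lipschitz in time with values in $L^2$, so each $u_{\le N}$ is Lipschitz with values in $H^3$. Their uniform limit $u$ is therefore uniformly continuous from $[t_1,T)$ to $H^3$, and so it has a limit in $H^3$ as $t\uparrow T$. By weak continuity, this limit is $u(T)$. ∎

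## 4. A refinement from the same argument

This section is not needed for the Theorem.

**Proposition.** *There is an absolute constant $c_1>0$ such that the Theorem remains true if the hypothesis $f\in L^1(0,T)$ is replaced by the following: for some $t_0\in(0,T)$,*
$$
\limsup_{n\to\infty}\ \frac1n\sum_{p=0}^n\int_{t_0}^T1_{p\le Q(t)}\,\|\omega_p(t)\|_\infty\,dt<c_1. \tag{6}
$$

*Proof.* In Step 1, keep the terms $\|\omega_p\|_\infty$ instead of bounding them by $2f$. For a suitable absolute $K$, this gives (5) with $nF$ replaced by
$$
F_n=K\Big(\|u\|_2+\sum_{p=0}^n1_{p\le Q}\,\|\omega_p\|_\infty\Big).
$$
Each $F_n$ is bounded in time by (2), and $F_{n-2}\le F_n$. The induction of Step 2 therefore applies unchanged to $b_n=M2^{-6n}\exp\int_{t_0}^tF_n\,ds$, and gives $e_n\le b_n$.

Take $c_1=(\log2)/(2K)$. By (6), there is $C<\infty$ with $\int_{t_0}^TF_n\,dt\le C+\frac n2\log2$ for all $n\ge0$. Hence $e_n\le M\exp(C)\,2^{-11n/2}$ on $[t_0,T)$, and the rest of the proof is the same. ∎

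The upper limit of the averages of a sequence is at most the upper limit of the sequence. So, for $H^3$ solutions of (1) and up to the values of the small constants, (6) covers both the Navier–Stokes criterion of [CD] quoted in Section 2 and Planchon's criterion [P], which asks that $\lim_{\varepsilon\to0}\sup_p\int_{T-\varepsilon}^T\|\omega_p\|_\infty\,dt$ be small.
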